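\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}

\begin{document}

\title{Couplings, Dirichlet symbols, and the rate in Hilbert's
lemniscate theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a continuum in the plane, and let $g$ be its Green function with
pole at infinity. For every $n\ge1$ and every $s>8/n$, we find a polynomial
$P$ of degree $n$ such that
\[
K\subset\{|P|\le1\}\subset\{g\le s\}.
\]
Thus Hilbert's lemniscate theorem holds at the rate $1/n$, with an absolute
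constant and without any regularity of $K$. This rate was known for
quasidisks, while the estimates for a general continuum carried an unbounded
factor. The number $8$ cannot be replaced by a number smaller than $1/3$.
The rate $1/n$ extends to finite unions of continua and, for sets with
interior, to approximation by filled Julia sets. We put all of the geometry into a contraction which
comes from a coupling with fixed marginals. Finally, we localize
Hedenmalm and Shimorin's
estimate for the diagonal restriction of a Dirichlet symbol and obtain an
inverse theorem: the rate $o(1/n)$ forces the asymptotic variance of the
exterior conformal mapping to vanish.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
A \emph{continuum} is a compact connected subset of $\C$ with more than one
point. Throughout, $K$ is a continuum or a finite union of continua. Our
questions are unaffected by filling in holes and by dilation, so we assume
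that $\C\setminus K$ is connected and that $K$ has logarithmic capacity $1$.
Let $g$ be the Green function of the complement with pole at infinity,
extended by $0$ to $K$. For $x>0$, put
\[
K_x:=\{g\le x\},\qquad L_x:=\{g=x\},
\]
and let $\omega_x$ be the equilibrium measure of $K_x$. The logarithmic
potential of a real measure $\nu$ is
$U^\nu(z):=\int\log|z-\zeta|\,d\nu(\zeta)$. We have (see \cite{Ran})
\begin{equation}\label{eq-eqpot}
U^{\omega_x}(z)=\max\{g(z),x\},\qquad z\in\C.
\end{equation}
If $K$ is a continuum, let $\psi(w)=w+O(1)$ be the conformal mapping of
$\{|w|>1\}$ onto $\C\setminus K$, and write $\Psi(u):=\psi(\e^u)$ for
$\operatorname{Re}u>0$. Then $g(\Psi(x+\im\theta))=x$, and $\omega_x$ is the
image of the measure $d\theta/2\pi$ on $[0,2\pi)$ under
$\theta\mapsto\Psi(x+\im\theta)$.

\subsection{The rate of approximation by lemniscates}
Hilbert's theorem \cite{Hil}, in the form given in \cite{Wal}, says that $K$
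can be approximated from the outside by polynomial lemniscates. The speed is
measured by
\[
s_n(K):=\inf\big\{s>0:\ K\subset\{|P|\le1\}\subset K_s
\text{ for some polynomial $P$ of degree $n$}\big\}.
\]
By the monotonicity of Green functions, the two inclusions are equivalent to
\begin{equation}\label{eq-green}
g-s\le\frac1n\log^+|P|\le g\qquad\text{on }\C.
\end{equation}

The quantitative problem goes back to Dolzhenko. Andrievskii \cite{And00}
proved the bound $O(n^{-1}\log n)$ for an arbitrary continuum, and the bound
$O(1/n)$ under regularity assumptions on the boundary; see also Kosukhin
\cite{Kos}. In \cite{And18}, Andrievskii replaced $\log n$ by a power of
$\log\log n$ and obtained $O(1/n)$ for quasidisks. This left open whether
some unbounded factor is needed in general. We show that it is not.

\begin{thm}\label{thm-main}
For every continuum $K$, we have
\[
s_n(K)\le\frac8n,\qquad n=1,2,3,\ldots.
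\]
Moreover, for each $n$, some lemniscate of degree $n$ is an analytic Jordan
curve which surrounds $K$ and lies in $K_{11/n}$.
\end{thm}

A segment has $s_n\ge1/(3n)$ for all $n$, by Theorem \ref{thm-row} below.
So the worst case rate is exactly of order $1/n$. We do not determine the best
constant. Theorem \ref{thm-main} follows from a two-sided estimate.

\begin{thm}\label{thm-twosided}
Let $K$ be a continuum, $n\ge1$, and $\lambda>4$. There is a monic polynomial
$P$ of degree $n$, with all its zeros on $L_{\lambda/n}$, such that
\[
\big|\log|P(z)|-\max\{ng(z),\lambda\}\big|\le1
\]
whenever $z\in K$ or $g(z)\ge2\lambda/n$.
\end{thm}

\begin{rem}
The upper estimate on $K$ bounds the Widom factors of $K$, a question raised
in \cite{And17,CSZ}; compare also \cite{Bay}. For us this is only a
by-product. An upper bound on $K$ controls $\log|P|$ from below in the mean,
whereas the lemniscate problem needs a lower bound at every point of a level
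curve.
\end{rem}

\subsection{Couplings and contractions}
The classical construction cuts a level curve into arcs of equal harmonic
measure and distributes the zeros accordingly. Each arc produces a small
error. In a rough domain, however, arcs of about $\log n$ different sizes may
crowd around one point, and their errors accumulate. This is the origin of the
integrals which appear in \cite[Theorem 3]{And16} and \cite[Lemma 2]{AN}.

Our way around this has a parallel in the work of Hedenmalm and Shimorin
\cite{HS}. They consider two copies of a Gaussian analytic function, coupled
in an arbitrary way. Because the marginals are fixed, the correlation is given
by a contraction, and this fact alone yields estimates which do not depend on
the coupling.

We consider a different pair. Start a Brownian path from a
point of $L_x$ with law $\omega_x$, and stop it on $L_t$. In the coordinate
$\Psi$, the initial and final angles are both uniformly distributed. Their
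joint law may be very complicated, but the associated conditional expectation
is a contraction. Since it contracts $L^\infty$ as well as $L^2$, we can sweep
the whole discretization error back to $L_t$ and cancel it by a small change in
the density of the zeros. A fixed point argument makes this consistent. The
lower bounds in Subsection \ref{subsec-lower} use the estimate of Dirichlet
symbols from \cite{HS}, in a localized form.

\subsection{Systems of continua and Julia sets}
The paper \cite{And18} treats finitely many components, and the unbounded
factor disappears in that setting too.

\begin{thm}\label{thm-system}
If $K$ is a finite union of continua, then $s_n(K)=O(1/n)$.
\end{thm}

Approximation by polynomial Julia sets, and its speed, were studied in
\cite{BKS,LY}. Our polynomials give the following.

\begin{cor}\label{cor-julia}
Let $K$ be a finite union of continua with nonempty interior. There is a
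constant $C$ such that, for all large $n$, the filled Julia set of some
polynomial of degree $n$ contains $K$ and is contained in $K_{C/n}$.
\end{cor}

\subsection{Dirichlet symbols and lower bounds}\label{subsec-lower}
Let $K$ be a continuum, and expand
\begin{equation}\label{eq-symbol}
Q(w,v):=\log\frac{\psi(w)-\psi(v)}{w-v}
=-\sum_{j,k\ge1}\frac{B_{jk}}{\sqrt{jk}}\,w^{-j}v^{-k},\qquad |w|,|v|>1.
\end{equation}
The Grunsky inequalities state that the symmetric matrix $(B_{jk})$ is a
contraction on $\ell^2$ \cite[Chapter 3]{Pom}. In the terminology of
\cite{HS}, $Q$ is its \emph{Dirichlet symbol}. The diagonal restriction of $Q$
is
\[
Q(w,w)=\log\psi'(w)=\sum_{l\ge2}c_lw^{-l},\qquad
c_l=-\sum_{j+k=l}\frac{B_{jk}}{\sqrt{jk}}.
\]
We denote the norms of the truncated rows by
\[
\rho_n:=\Big(\sum_{k=1}^n|B_{nk}|^2\Big)^{1/2}\le1.
\]

\begin{thm}\label{thm-row}
For every continuum $K$ and every $n\ge1$, we have $\rho_n\le3n\,s_n(K)$.
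\end{thm}

For $K=[-2,2]$ we have $\psi(w)=w+1/w$ and $Q=\log(1-1/(wv))$. The matrix is
then the identity, and so $s_n\ge1/(3n)$. For a general continuum, passing
from the rows to the diagonal gives an inverse theorem.

\begin{thm}\label{thm-inverse}
Let $K$ be a continuum. For $N\ge1$, put
\[
\delta_N:=\min\bigg\{1,\ \frac9N\sum_{N/2<n<2N}\big(n\,s_n(K)\big)^2\bigg\}.
\]
Then
\[
\sum_{N<l\le2N}|c_l|^2\le72\,\delta_N\log\frac{\e}{\delta_N},
\]
where the right-hand side is read as $0$ if $\delta_N=0$.
\end{thm}

McMullen's asymptotic variance \cite{McM} of $\log\psi'$ is
\[
\sigma^2:=\limsup_{r\to1^-}\frac1{\log\frac1{1-r^2}}
\sum_{l\ge2}|c_l|^2r^{2l}.
\]

\begin{cor}\label{cor-inverse}
Let $K$ be a continuum.

\noindent{\rm(a)} If $\sigma^2>0$, then $0<\limsup_n n\,s_n(K)\le8$.

\noindent{\rm(b)} If $s_n(K)=O(n^{-1}(\log n)^{-\kappa})$ for some
$\kappa>\frac12$, then $\log\psi'$ belongs to the Hardy space $H^2$ of the
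exterior disk.
\end{cor}

Positive variance is the usual situation for self-similar boundaries; see
\cite{PUZ}. Note that Theorem \ref{thm-inverse} uses our convention that the
degree in the definition of $s_n$ is exactly $n$. The upper bounds, and the
lower bound for the segment, remain valid with degree at most $n$.

\subsection{A comment on the tools}
Balayage, and the replacement of a point charge by a uniformly charged disk,
are classical. Topological arguments have been used to remove a discretization
error in other problems, notably for spherical designs by Bondarenko,
Radchenko, and Viazovska \cite{BRV}. The passage from lemniscates to Julia sets
follows the idea of \cite{BKS,LY}.

\section{The contraction induced by harmonic measure}\label{sec-coupling}

\subsection{A coupling with fixed marginals}
In this section $K$ may have several components. We fix $t>0$ such that $g$
has no critical points in $\{0<g\le2t\}$. For a continuum this is no
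restriction. For $0<x\le2t$, the set $L_x$ consists of finitely many mutually
exterior analytic Jordan curves, and $d\omega_x=|\nabla g|\,|d\zeta|/2\pi$
on $L_x$.

For $\zeta\notin L_t$, consider the component of
$(\C\cup\{\infty\})\setminus L_t$ which contains $\zeta$. Let $h_\zeta$ be its
harmonic measure at $\zeta$, and let $G(\cdot,\zeta)\ge0$ be its Green
function, extended by zero to the other components. For
$z,\zeta\in\C\setminus L_t$,
\begin{equation}\label{eq-balayage}
\log|z-\zeta|=U^{h_\zeta}(z)-G(z,\zeta)+(g(\zeta)-t)^+.
\end{equation}
Indeed, as a function of $\zeta$, the expression
$\log|z-\zeta|+G(z,\zeta)-(g(\zeta)-t)^+$ is harmonic off $L_t$, also at $z$
and at infinity, and it has the boundary values $\log|z-\zeta|$.

\begin{lem}\label{lem-marginal}
For $0<x<2t$ with $x\ne t$, we have
\[
\int h_\zeta\,d\omega_x(\zeta)=\omega_t,
\qquad
\int G(z,\zeta)\,d\omega_x(\zeta)\le|x-t|\quad(z\in\C\setminus L_t).
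\]
\end{lem}

\begin{proof}
Let $H$ be continuous on the sphere and harmonic off $L_t$. The function
$x\mapsto\int H\,d\omega_x$ is continuous. For $x\ne t$, its derivative is the
flux of $H$ through $L_x$, divided by $2\pi$. This flux vanishes: $H$ is
harmonic inside $L_x$ if $x<t$, and outside $L_x$, infinity included, if
$x>t$. Hence $\int H\,d\omega_x=\int H\,d\omega_t$. Since $H|_{L_t}$ is an
arbitrary continuous function, the first assertion follows.

Next, integrate \eqref{eq-balayage} against $\omega_x$. By the first assertion
and \eqref{eq-eqpot},
\[
\int G(z,\zeta)\,d\omega_x(\zeta)
=\max\{g(z),t\}-\max\{g(z),x\}+(x-t)^+\le|x-t|.\qedhere
\]
\end{proof}

On the collar $R:=\{0<g<2t\}$, consider the probability measure
\[
\mu:=\frac1{2t}\int_0^{2t}\omega_x\,dx.
\]
By Lemma \ref{lem-marginal}, the measure $dh_\zeta(\xi)\,d\mu(\zeta)$ on
$R\times L_t$ has the marginals $\mu$ and $\omega_t$. Let $\T\varphi$ be the
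conditional expectation of $\varphi(\zeta)$ given $\xi$. In other words,
\begin{equation}\label{eq-T}
(\T\varphi)\,\omega_t=\int\varphi(\zeta)\,h_\zeta\,d\mu(\zeta).
\end{equation}
Being a conditional expectation, $\T$ preserves integrals and is a contraction
from $L^p(\mu)$ to $L^p(\omega_t)$ for $1\le p\le\infty$.

\subsection{The effect of the contraction on potentials}

\begin{prop}\label{prop-sweep}
Let $\varphi\in L^\infty(\mu)$ be real-valued, with
$\int\varphi\,d\omega_x=0$ for almost every $x\in(0,2t)$. Then
\[
\big|U^{\varphi\mu}(z)-U^{(\T\varphi)\omega_t}(z)\big|
\le\frac t4\,\|\varphi\|_\infty,\qquad z\in\C\setminus L_t.
\]
\end{prop}

\begin{proof}
Integrate \eqref{eq-balayage} against $\varphi\mu$. The last term contributes
nothing, as it is constant on each level curve. By \eqref{eq-T}, the difference
to be estimated equals $-\int G(z,\zeta)\varphi(\zeta)\,d\mu(\zeta)$. The
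function $G(z,\cdot)$ vanishes on one of the two sets $\{g<t\}$ and $\{g>t\}$.
Lemma \ref{lem-marginal} therefore gives
\[
\int G(z,\zeta)\,d\mu(\zeta)\le\frac1{2t}\int_0^ty\,dy=\frac t4.\qedhere
\]
\end{proof}

\section{Proofs of the upper bounds for a continuum}\label{sec-upper}

\subsection{From a density to a polynomial}
Let $K$ be a continuum, fix $n\ge1$ and $\lambda>4$, and put $t:=\lambda/n$.
Consider the set of real-valued densities
\[
\mathcal C:=\Big\{f\in L^2(\omega_t):\
|f-1|\le\tfrac4\lambda,\ \ \int f\,d\omega_t=1\Big\}.
\]
For $f\in\mathcal C$, define
\[
N_f(\theta):=\frac n{2\pi}\int_0^\theta f(\Psi(t+\im\eta))\,d\eta,
\qquad\theta\in\R.
\]
This is an increasing homeomorphism of $\R$ with
$N_f(\theta+2\pi)=N_f(\theta)+n$. Let $\theta_j:=N_f^{-1}(j)$ for $j\in\Z$,
and put
\[
P_f(z):=\prod_{j=0}^{n-1}\big(z-\Psi(t+\im\theta_j)\big).
\]
The discretization error is the $2\pi$-periodic signed measure
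\[
\Delta_f:=\sum_{j\in\Z}\delta_{\theta_j}-dN_f
\]
on $\R$. It gives mass $0$ to a period. The number of integers in an interval
differs from its length by at most $1$, so
\begin{equation}\label{eq-disc}
|\Delta_f(I)|\le1\qquad\text{for every bounded interval }I.
\end{equation}

We now spread $\Delta_f$ over disks of radius $t$ in the coordinate $u$.
For $0<x<2t$ and $\theta\in\R$, let
\[
I(x,\theta):=\{\eta\in\R:\ (x-t)^2+(\theta-\eta)^2<t^2\},\qquad
\varphi_f(\Psi(x+\im\theta)):=\frac4t\,\Delta_f(I(x,\theta)).
\]
By periodicity, $\varphi_f$ is a well-defined function on $R$.

\begin{lem}\label{lem-smear}
The function $\varphi_f$ has the following properties.

\noindent{\rm(a)} $|\varphi_f|\le4/t$, and $\int\varphi_f\,d\omega_x=0$ for
$0<x<2t$.

\noindent{\rm(b)} For $z\in\C\setminus R$, we have
$\log|P_f(z)|=nU^{f\omega_t}(z)+U^{\varphi_f\mu}(z)$.

\noindent{\rm(c)} If $f_k\to f$ weakly in $\mathcal C$, then
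$\varphi_{f_k}\to\varphi_f$ in the norm of $L^2(\mu)$.
\end{lem}

\begin{proof}
(a) The bound is \eqref{eq-disc}. By Fubini's theorem and periodicity,
\[
\int_0^{2\pi}\Delta_f(I(x,\theta))\,d\theta
=|I(x,0)|\,\Delta_f([0,2\pi))=0.
\]

(b) Since $z\notin R$, the function $V(u):=\log|z-\Psi(u)|$ is harmonic and
$2\pi\im$-periodic in the strip $0<\operatorname{Re}u<2t$. It is bounded above
there, and by \eqref{eq-eqpot} its mean over a period of any vertical line is
nonnegative. Hence $V$ is integrable over a period of the strip. It follows
that $V(t+\im\eta)$ is the area mean of $V$ over the open disk of radius $t$
about $t+\im\eta$. Using Fubini's theorem and periodicity again, we find that
\begin{align*}
\log|P_f(z)|-nU^{f\omega_t}(z)
&=\int_{[0,2\pi)}V(t+\im\eta)\,d\Delta_f(\eta)\\
&=\frac1{\pi t^2}\int_0^{2t}\!\!\int_0^{2\pi}
V(x+\im\theta)\,\Delta_f(I(x,\theta))\,d\theta\,dx.
\end{align*}
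In these coordinates $d\mu=dx\,d\theta/(4\pi t)$, so the last expression is
$U^{\varphi_f\mu}(z)$.

(c) The functions $N_{f_k}$ converge pointwise to $N_f$, and their slopes are
bounded below by a common positive number. Hence each point $\theta_j$
associated with $f_k$ converges to the one associated with $f$. This gives
$\varphi_{f_k}\to\varphi_f$ pointwise, except on the images of the circles
$|u-t-\im\theta_j|=t$, which have $\mu$-measure zero. The claim follows from
(a) and dominated convergence.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem \ref{thm-twosided}]
For $f\in\mathcal C$, put
\[
\Lambda f:=1-\frac1n\,\T\varphi_f.
\]
The contraction property on $L^\infty$ and Lemma \ref{lem-smear}(a) give
\[
|\Lambda f-1|\le\frac4{nt}=\frac4\lambda,\qquad
\int\Lambda f\,d\omega_t=1.
\]
So $\Lambda$ maps $\mathcal C$ into itself. In the weak topology of
$L^2(\omega_t)$, the convex set $\mathcal C$ is nonempty, compact, and
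metrizable. By Lemma \ref{lem-smear}(c) and the contraction property on $L^2$,
the mapping $\Lambda$ is continuous in this topology. The Schauder--Tychonoff
theorem supplies $f\in\mathcal C$ with $\Lambda f=f$, that is,
\[
nf\omega_t=n\omega_t-(\T\varphi_f)\,\omega_t.
\]
Take $P:=P_f$. For $z\in\C\setminus R$, Lemma \ref{lem-smear}(b) and
\eqref{eq-eqpot} now give
\[
\log|P(z)|-\max\{ng(z),\lambda\}
=U^{\varphi_f\mu}(z)-U^{(\T\varphi_f)\omega_t}(z).
\]
By Proposition \ref{prop-sweep}, the right-hand side is at most
$\frac t4\cdot\frac4t=1$ in modulus.
\end{proof}

\subsection{The lemniscates}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $P$ be as in Theorem \ref{thm-twosided}. We have $\log|P|\le\lambda+1$ on
$K$, while $\log|P|\ge2\lambda-1>\lambda+1$ where $g\ge2\lambda/n$. The
polynomial $\e^{-\lambda-1}P$ shows that $s_n(K)\le2\lambda/n$. Now let
$\lambda$ decrease to $4$.

For the second assertion, take $\lambda=17/4$ and $D:=\{|P|<\e^{10}\}$. On
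$L_{2t}$ we have $\log|P|\le2\lambda+1<10$, so $K_{2t}\subset D$ by the maximum
principle. The connected set $K_{2t}$ contains all the zeros of $P$, and every
component of $D$ contains a zero. Hence $D$ is connected, and it is simply
connected by the maximum principle. By the Riemann--Hurwitz formula, all $n-1$
critical points of $P$ lie in $D$, so $\partial D$ is an analytic Jordan curve.
Finally, $\log|P|\ge ng-1>10$ where $ng>11$, which gives
$\overline D\subset K_{11/n}$.
\end{proof}

\section{Systems of continua and Julia sets}

\subsection{Integer masses on the components}
With several components, each of them must receive a whole number of zeros.
Sweeping moves some mass between the components, and we have to compensate for
this.

\begin{prop}\label{prop-system}
Let $K$ be a finite union of continua. There is a constant $C_0$ such that, for
all large $n$, some monic polynomial $P$ of degree $n$ satisfies
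\[
\big|\log|P(z)|-\max\{ng(z),16\}\big|\le C_0
\]
whenever $z\in K$ or $g(z)\ge32/n$.
\end{prop}

\begin{proof}
Let $K^1,\ldots,K^m$ be the components of $K$. The function $g$ has only $m-1$
critical points in $\C\setminus K$, so we may fix $x_0>0$ smaller than all the
critical values. For $0<x\le x_0$, the set $L_x$ consists of one analytic Jordan
curve $L_x^i$ around each $K^i$, and $a_i:=\omega_x(L_x^i)>0$ does not depend on
$x$ (see \cite[Chapter IV]{Wal}). Let $R^i$ be the ring between $K^i$ and
$L^i_{x_0}$. The function $\exp((g+\im\tilde g)/a_i)$, with $\tilde g$ the
conjugate of $g$, maps $R^i$ conformally onto an annulus. Thus $R^i$ is
parametrized by a holomorphic function $\Psi_i$ on
$0<\operatorname{Re}u<x_0$, of period $2\pi\im a_i$, with
$g(\Psi_i(u))=\operatorname{Re}u$. In this coordinate, $\omega_x$ is again
$d\theta/2\pi$.

Put $t:=16/n$, with $n$ so large that $2t<x_0$. Choose integers $n_i$ with
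$\sum_in_i=n$ and $|n_i-na_i|\le1$. This time, let
\[
\mathcal C:=\Big\{f\in L^2(\omega_t):\ |f-1|\le\tfrac12,\ \
n\int_{L_t^i}f\,d\omega_t=n_i\ \text{ for all }i\Big\}.
\]
For large $n$ this set is nonempty. Given $f\in\mathcal C$, carry out the
construction of Section \ref{sec-upper} in each ring, with $\Psi_i$ in place of
$\Psi$. It places $n_i$ zeros on $L_t^i$, and yields a monic polynomial $P_f$ of
degree $n$ and a function $\varphi_f$ on $R$. The proof of
Lemma \ref{lem-smear} applies ring by ring. In (b), the means of $V$ over the
curves $L^i_x$ are bounded below, since their weighted sum is nonnegative and
each is bounded above. In (a), the mean of $\varphi_f$ vanishes on each curve
$L_x^i$ separately. Define
\[
\tau_i:=n_i-na_i+\int_{L_t^i}\T\varphi_f\,d\omega_t,\qquad
\Lambda f:=1-\frac1n\T\varphi_f+\frac1n\sum_i\frac{\tau_i}{a_i}1_{L_t^i}.
\]
Then $\sum_i\tau_i=0$ and $n\int_{L_t^i}\Lambda f\,d\omega_t=n_i$.

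We claim that the $\tau_i$ are bounded. By \eqref{eq-T}, and since $\varphi_f$
has mean zero on each ring,
\[
\int_{L_t^i}\T\varphi_f\,d\omega_t
=\int\big(h_\zeta(L_t^i)-1_{R^i}(\zeta)\big)\varphi_f(\zeta)\,d\mu(\zeta).
\]
The expression in parentheses vanishes for $0<g<t$. On $\{t<g<x_0\}$ it is
harmonic, is bounded in modulus by $1$, and tends to $0$ at $L_t$. By the
maximum principle, its modulus is at most $(g-t)^+/(x_0-t)\le2(g-t)^+/x_0$.
Moreover,
\[
\int(g-t)^+|\varphi_f|\,d\mu\le\frac4t\cdot\frac t4=1.
\]
Hence $|\tau_i|\le1+2/x_0$.

Since $|\T\varphi_f|\le4/t=n/4$, it follows that $\Lambda$ maps $\mathcal C$
into itself for large $n$. It is weakly continuous as before, so it has a fixed
point $f$. Lemma \ref{lem-smear}(b) and Proposition \ref{prop-sweep} then give
\[
\big|\log|P_f|-\max\{ng,16\}-E\big|\le1\quad\text{on }\C\setminus R,
\qquad E:=\sum_i\frac{\tau_i}{a_i}U_i,
\]
where $U_i$ is the potential of the restriction of $\omega_t$ to $L_t^i$.

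It remains to bound $E$. The curves $L_t^i$ lie in distinct components of the
fixed compact set $K_{x_0}$. So $U_i$ is bounded on $L_t^j$ for $j\ne i$,
uniformly in $n$. On $L_t^i$ we have $U_i=t-\sum_{j\ne i}U_j$, which is
therefore bounded as well. As $\sum_i\tau_i=0$, the function $E$ is continuous
on the sphere and harmonic off $L_t$. The maximum principle shows that $E$ is
bounded on $\C$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-system}]
Take $P$ from Proposition \ref{prop-system}. The polynomial $\e^{-16-C_0}P$ has
modulus at most $1$ on $K$, and modulus greater than $1$ where $ng>32+2C_0$.
Thus $s_n(K)\le(32+2C_0)/n$ for large $n$.
\end{proof}

\subsection{Filled Julia sets}

\begin{proof}[Proof of Corollary \ref{cor-julia}]
After a translation, $\{|z|\le\eta\}\subset K\subset\{|z|\le M\}$ for some
$\eta,M>0$. Let $n\ge2$ be large, and put $p:=\eta\,\e^{-16-C_0}P$, with $P$
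from Proposition \ref{prop-system}. Then $p(K)\subset K$, so $K$ lies in the
filled Julia set of $p$.

Since $g(z)\ge\log(|z|/M)$, there is a constant $C_1>0$, independent of $n$,
such that $g(p(z))\ge ng(z)-C_1$ whenever $ng(z)\ge32$. If
$ng(z)>C:=\max\{32,4C_1\}$, then
\[
g(p(z))\ge\tfrac34\,n\,g(z)\ge\tfrac32\,g(z).
\]
By iteration, the orbit of such a point $z$ tends to infinity.
\end{proof}

\section{Rows of the Grunsky matrix and diagonal restriction}

\subsection{A good lemniscate makes a row small}
Let $K$ be a continuum. The Faber polynomials $F_j$, which are monic of degree
$j$, are defined by $F_0=1$ and
\[
\log\frac{\psi(v)-z}{v}=-\sum_{j\ge1}\frac{F_j(z)}{j}\,v^{-j}
\]
for large $|v|$. Putting $z=\psi(w)$ and comparing with \eqref{eq-symbol}, we
get
\begin{equation}\label{eq-faber}
F_j(\psi(w))=w^j+\sum_{k\ge1}\sqrt{j/k}\;B_{jk}\,w^{-k},\qquad j\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-row}]
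Let $P$ have degree $n$, with $K\subset\{|P|\le1\}\subset K_s$, and put
$\epsilon:=ns$. We must show that $\rho_n\le3\epsilon$. As $\rho_n\le1$, we may
assume that $\epsilon\le1/3$. Write
\[
A(w):=w^{-n}P(\psi(w))=\sum_{m\ge0}A_mw^{-m}.
\]
By \eqref{eq-green}, $\e^{-\epsilon}\le|A(w)|\le1$ for $|w|\ge\e^s$, infinity
included. Hence $H:=\log A$ is holomorphic there, and
$-\epsilon\le\operatorname{Re}H\le0$. On the circle $|w|=\e^s$, the mean of
$|H-H(\infty)|^2$ is twice the variance of $\operatorname{Re}H$, so it is at
most $\epsilon^2/2$. The exponential function is $1$-Lipschitz on the left
half-plane, and Parseval's identity gives
\begin{equation}\label{eq-A}
|A_0|\ge\e^{-\epsilon},\qquad
\sum_{m=1}^{2n}|A_m|^2\le\tfrac12\,\epsilon^2\e^{4\epsilon}.
\end{equation}

Expand $P$ in Faber polynomials. By \eqref{eq-faber}, a comparison of the
nonnegative powers of $w$ shows that $P=\sum_{j=0}^nA_{n-j}F_j$. A comparison
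of the coefficients of $w^{-k}$ then yields
\[
A_0B_{nk}=\sqrt{k/n}\;A_{n+k}-\sum_{j=1}^{n-1}\sqrt{j/n}\;A_{n-j}B_{jk}.
\]
We take $\ell^2$ norms over $1\le k\le n$ and use that $(B_{jk})$ is a
contraction. Together with \eqref{eq-A}, this gives
\[
\e^{-\epsilon}\rho_n\le\Big(\sum_{m=n+1}^{2n}|A_m|^2\Big)^{1/2}
+\Big(\sum_{m=1}^{n-1}|A_m|^2\Big)^{1/2}\le\epsilon\,\e^{2\epsilon}.
\]
Thus $\rho_n\le\epsilon\,\e^{3\epsilon}\le3\epsilon$.
\end{proof}

\subsection{A localized estimate on the diagonal}
Hedenmalm and Shimorin \cite{HS} show that the diagonal restriction of the
Dirichlet symbol of any contraction has asymptotic variance at most $2$. We
need a version which concerns one range of frequencies at a time, and which
improves when the rows are small. As in their argument, the two variables are
estimated separately.

\begin{prop}\label{prop-diag}
Let $(B_{jk})$ be any symmetric contraction on $\ell^2$, and define $c_l$ and
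$\rho_j$ as in Subsection \ref{subsec-lower}. Let $N\ge1$ and
$0\le\delta\le1$. Suppose that either $\delta=1$ or
$\sum_{N/2<j<2N}\rho_j^2\le N\delta$. Then
\[
\sum_{N<l\le2N}|c_l|^2\le72\,\delta\log\frac{\e}{\delta}.
\]
\end{prop}

\begin{proof}
Let $N<l\le2N$. If $k\le l/2$, then $j:=l-k$ satisfies $j\ge k$ and
$N/2<j<2N$. By symmetry,
\[
|c_l|\le\sqrt{8/N}\sum_{k\le l/2}k^{-1/2}|B_{l-k,k}|.
\]
Minkowski's inequality gives
\[
\Big(\sum_{N<l\le2N}|c_l|^2\Big)^{1/2}\le\sqrt{8/N}\sum_{k=1}^Nk^{-1/2}b_k,
\qquad b_k^2:=\sum_{\substack{N/2<j<2N\\ j\ge k}}|B_{jk}|^2.
\]
If $\delta=0$, all the $b_k$ vanish, so assume $\delta>0$. The columns of a
contraction have norm at most $1$. Hence $b_k\le1$, and
\[
\sum_{k\le N\delta}k^{-1/2}b_k\le2\sqrt{N\delta}.
\]
If $\delta=1$, there are no other terms. Otherwise, the assumption on the rows
gives $\sum_kb_k^2\le N\delta$. By the Cauchy--Schwarz inequality,
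\[
\sum_{N\delta<k\le N}k^{-1/2}b_k
\le\sqrt{N\delta}\,\Big(\sum_{N\delta<k\le N}\frac1k\Big)^{1/2}
\le\sqrt{N\delta\log(\e/\delta)}.
\]
The two contributions add up to at most $3\sqrt{N\delta\log(\e/\delta)}$, and
the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inverse}]
By Theorem \ref{thm-row}, the hypothesis of Proposition \ref{prop-diag} holds
with $\delta=\delta_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-inverse}]
(a) The upper bound is Theorem \ref{thm-main}. If $n\,s_n(K)\to0$, then
$\delta_N\to0$. Summing Theorem \ref{thm-inverse} over dyadic values of $N$
gives $\sum_{l\le M}|c_l|^2=o(\log M)$ as $M\to\infty$. Summation by parts then
shows that $\sigma^2=0$.

(b) Here $\delta_{2^m}=O(m^{-2\kappa})$ with $2\kappa>1$. The series
$\sum_m\delta_{2^m}\log(\e/\delta_{2^m})$ converges, and therefore
$\sum_l|c_l|^2<\infty$.
\end{proof}

\end{document}
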